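\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Optimal Online Hitting Set for Disks via Repeated Halving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Zhou, Cao, and Zhang that disks of arbitrary radii can be hit online with $O(k(1+\log(n/k)))$ points in expectation, where $n$ is the number of candidate points and $k$ is the offline optimum.  One double count and the minimax theorem show that each candidate subset~$S$ has a random successor~$T$ of at most half its size with the following property: the disks that contain a given candidate and miss $T$ cover $O(1)$ points of $S$ in expectation.  Repeating this step is all the preprocessing that the algorithm needs.  There are no exponential clocks, guesses of the optimum, or phases.  The proof works for every range space with hereditarily sparse Delaunay graphs and keeps the linear dependence on the sparsity parameter.  It also leads to a deterministic algorithm for disks with the same asymptotic cost.
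\end{abstract}

\section{Introduction}

We consider the online hitting set problem for closed disks in the plane.  A set~$P$ of $n$ candidate points is known from the start, and disks that contain at least one candidate arrive one by one.  An algorithm must hit each disk on arrival with a point of $P$, and a selected point is never given back.  Its cost is the number of points selected.  The benchmark is the offline optimum~$k$, the fewest candidates that hit all the disks.

The online set-cover algorithm of Alon et al.~\cite{alon} is $O(\log^2 n)$-competitive for this problem.  Even and Smorodinsky~\cite{even} reached $O(\log n)$ for unit disks and left arbitrary radii open.  Zhou, Cao, and Zhang~\cite{zcz} recently settled that case with the following theorem, which they showed to be tight for all $n$ and $k$.  We give a simpler proof.

\begin{theorem}[Zhou, Cao, and Zhang]\label{thm:disk}
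For every set~$P$ of $n$ points in the plane, some randomized online algorithm hits closed disks of arbitrary radii at expected cost $O(k(1+\log(n/k)))$ on each fixed request sequence with offline optimum~$k\ge 1$.
\end{theorem}

Our explicit bound is $32k\lceil\log_2(n/k)\rceil+2k$.  The proof occupies Sections~\ref{sec:general} and~\ref{sec:disks}.  Its only outside ingredients are the minimax theorem and the edge bound for planar graphs.  It also recovers the general form of the result in~\cite{zcz}: when the Delaunay graph of every candidate subset has at most $\kappa$ edges per vertex, the expected cost is $O((1+\kappa)k(1+\log(n/k)))$.

Two appendices draw further consequences, and Theorem~\ref{thm:disk} depends on neither.  Appendix~\ref{app:efficient} shows that the simplification does not sacrifice efficiency.  Preprocessing takes $O(n^2\log n)$ Delaunay edge tests, as in~\cite{zcz}, and the time per disk drops from $O(\log^2 n)$ to $O(\log n\log\log n)$.  Appendix~\ref{app:deterministic} removes the randomness, with no claim of polynomial-time preprocessing.  To our knowledge the resulting bound is new.

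\begin{theorem}\label{thm:deterministic}
For every set~$P$ of $n$ points in the plane, some deterministic online algorithm hits closed disks of arbitrary radii at cost $O(k(1+\log(n/k)))$ on each request sequence with offline optimum~$k\ge 1$.
\end{theorem}

\subsection{Related work}

The closest work is that of Zhou, Cao, and Zhang~\cite{zcz}, whose proof of Theorem~\ref{thm:disk} is the only earlier one we know.  For each guess of $k$, they sample an order on $P$ and answer a request with its first point.  They analyze a weighted random order by integrating over exponential clocks and coupling the clocks with their sampler.  They then pass from a weighted average to the optimal hitting set by multiplicative weights, and join the guesses through phases with budgets.  We keep three of their ideas: hereditary sparsity is the only hypothesis, a selected point is charged to an optimal point in the same request, and the average charge is bounded by counting Delaunay edges on a weighted sample.  What is new here is the halving step, which makes orders and guesses unnecessary.

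Before their paper, De, Singh, and T\'oth~\cite{dst} obtained a deterministic $O((1+\log M)\log n)$ ratio for radii in $[1,M]$.  Bhore, Gupta, and Kumar~\cite{bgk} announced an $O(\log n)$ ratio for all disks, but that paper was retracted; see~\cite[Section~1.1]{zcz}.

Our tools have precedents elsewhere.  Hierarchies of geometrically shrinking sets are used in Kirkpatrick's point location~\cite{kirkpatrick} and in the conflict-free colorings of Even, Lotker, Ron, and Smorodinsky~\cite{elrs}.  The symmetry argument in Lemma~\ref{lem:sample} is a form of backwards analysis~\cite{seidel}.  Lemma~\ref{lem:halve} applies the minimax theorem and then samples from the opponent's mixed strategy, as Cheng, Jiang, Munagala, and Wang~\cite{cjmw} did to construct stable lotteries in committee selection.  The rounding of such lotteries by Jiang, Munagala, and Wang~\cite{jmw} suggested Appendix~\ref{app:deterministic}.

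\subsection{Technical overview}

The algorithm prepares \emph{levels} $P=S_0,S_1,S_2,\ldots$, each at most half as large as the one before.  It answers a disk with a point from a level~$S_i$ such that the disk misses $S_{i+1}$.  We choose $S_{i+1}$ so that each optimal point is responsible for $O(1)$ selections from $S_i$ in expectation.  The first $\lceil\log_2(n/k)\rceil$ levels then cost $O(k)$ each, and the others contain at most $2k$ points altogether.  Only this last calculation mentions $k$.

It is essential that $S_{i+1}$ may contain candidates outside $S_i$.  Suppose that $S_i$ lies on a circle whose center~$q$ is a candidate.  For each $p\in S_i$, the disk with diameter~$pq$ contains no other point of $S_i$.  Whichever half of $S_i$ we keep, $q$ can be charged for the entire other half.  The remedy is to put $q$ itself into $S_{i+1}$, and the minimax theorem finds such points for us.

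\section{Online hitting set with sparse Delaunay graphs}\label{sec:general}

\subsection{Range spaces, Delaunay graphs, and visibility}

Fix a set~$P$ of $n$ candidates and a family of nonempty subsets of $P$, called \emph{ranges}.  Every request is a range.  The request sequence is nonempty and is fixed before the algorithm makes its random choices.  We write $\OPT$ for a smallest set that hits it, so $k=|\OPT|$.

The \emph{trace} of a range~$R$ on $Z\subseteq P$ is $R\cap Z$.  The \emph{Delaunay graph}~$G(Z)$ is the graph on $Z$ whose edges are the traces of size two.  Throughout this section we assume \emph{hereditary sparsity} with parameter~$\kappa\ge 0$:
\begin{equation}\label{eq:sparse}
  G(Z)\text{ has at most }\kappa|Z|\text{ edges, for all }Z\subseteq P.
\end{equation}

\begin{definition}[Visibility]
Let $T\subseteq P$, and let $p,q\in P$ be two points, possibly equal.  We say that $q$ \emph{sees $p$ past $T$} if some range contains both points and misses $T$.  The set of points that $q$ sees past $T$ is denoted by $V_T(q)$.
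\end{definition}

\subsection{Levels, the level rule, and charging}

A \emph{system of levels} is a sequence $S_0,S_1,\ldots$ of subsets of $P$ with $S_0=P$ and $|S_{i+1}|\le|S_i|/2$.  Every range meets $S_0$, and the levels are eventually empty.  Hence each request~$R$ has an index~$i$ such that $R$ meets $S_i$ and misses $S_{i+1}$.  The \emph{level rule} takes any such $i$ and selects any point of $R\cap S_i$.

\begin{lemma}\label{lem:charge}
Suppose that a random system of levels satisfies $\E\bigl[|V_{S_{i+1}}(q)\cap S_i|\bigr]\le c$ for all $i\ge 0$ and $q\in P$.  Then the expected cost of the level rule is at most $ck\lceil\log_2(n/k)\rceil+2k$.
\end{lemma}
\begin{proof}
Suppose that $p$ is selected for a request~$R$ with index~$i$.  Then $R$ contains $p$, contains some $q\in\OPT$, and misses $S_{i+1}$, so $p\in V_{S_{i+1}}(q)\cap S_i$.  Summing over $q\in\OPT$, at most $ck$ distinct points are selected with index~$i$ in expectation.  Use this bound for $i<h=\lceil\log_2(n/k)\rceil$.  The remaining levels contain at most $\sum_{i\ge h}n/2^i\le 2k$ points in total.
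\end{proof}

\subsection{Sampling the next level}

We first show that two independent random points rarely see each other past a sample from their distributions.

\begin{lemma}\label{lem:sample}
Let $\mu$ and $\nu$ be probability distributions on $P$, and let $t>0$.  Form a set~$T$ from $\lfloor t/2\rfloor$ draws from $\mu$ and $\lfloor t/2\rfloor$ draws from $\nu$, and also draw $q$ from $\mu$ and $p$ from $\nu$, all independently.  Then $|T|\le t$ and
\[
  \Pr[p\in V_T(q)]\le\frac{4(1+\kappa)}{t}.
\]
\end{lemma}
\begin{proof}
The size bound is immediate.  Put $m=\lfloor t/2\rfloor+1>t/2$.  Independently draw $p_1,\ldots,p_m$ from $\nu$ and $q_1,\ldots,q_m$ from $\mu$, and let $Z$ be the set of points drawn.  Call a pair of indices $(a,b)$ \emph{good} if some range contains $p_a$ and $q_b$, but no $p_i$ with $i\ne a$ and no $q_j$ with $j\ne b$.  Each of the $m^2$ pairs is good with probability exactly $\Pr[p\in V_T(q)]$, with the other $2m-2$ draws playing the role of $T$.

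The range of a good pair has trace $\{p_a,q_b\}$ on $Z$, which is a vertex or an edge of $G(Z)$.  This trace determines the pair, since it contains $p_i$ only for $i=a$ and $q_j$ only for $j=b$.  By \eqref{eq:sparse}, there are at most $(1+\kappa)|Z|\le 2(1+\kappa)m$ good pairs.  Taking expectations gives $\Pr[p\in V_T(q)]\le 2(1+\kappa)/m\le 4(1+\kappa)/t$.
\end{proof}

The minimax theorem replaces the random point~$q$ by an arbitrary one.

\begin{lemma}\label{lem:halve}
For every nonempty $S\subseteq P$ and every $t>0$, there is a random set $T\subseteq P$ such that $|T|\le t$ always holds and
\[
  \E\bigl[|V_T(q)\cap S|\bigr]\le\frac{4(1+\kappa)|S|}{t}\qquad\text{for every }q\in P.
\]
\end{lemma}
\begin{proof}
Consider the finite matrix $M(T,q)=|V_T(q)\cap S|$, with a row for each $T\subseteq P$ of size at most~$t$ and a column for each $q\in P$.  Von Neumann's minimax theorem~\cite{vonneumann} states that
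\[
  \min_{\Delta}\,\max_{q}\,\E_{T\sim\Delta}[M(T,q)]
  =\max_{\mu}\,\min_{T}\,\E_{q\sim\mu}[M(T,q)],
\]
where $\Delta$ and $\mu$ range over the distributions on rows and on columns.  Given $\mu$, apply Lemma~\ref{lem:sample} with $\nu$ uniform on $S$.  It gives $\E[M(T,q)]=|S|\Pr[p\in V_T(q)]\le 4(1+\kappa)|S|/t$, so some outcome of $T$ meets this bound on average over $q\sim\mu$.  Hence both sides are at most $4(1+\kappa)|S|/t$.
\end{proof}

\subsection{The online algorithm}

\begin{description}
\item[Offline preprocessing.] Set $S_0=P$.  While $S_i\ne\varnothing$, draw $S_{i+1}$ by Lemma~\ref{lem:halve} with $S=S_i$ and $t=|S_i|/2$.  All later levels are empty.
\item[Online selection.] Answer every request by the level rule.
\end{description}

\begin{theorem}\label{thm:sparse}
Under \eqref{eq:sparse}, this algorithm hits every request, and its expected cost is at most
\[
  8(1+\kappa)k\lceil\log_2(n/k)\rceil+2k.
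\]
\end{theorem}
\begin{proof}
The sets~$S_i$ form a system of levels.  Conditional on $S_i$, Lemma~\ref{lem:halve} bounds the expectation of $|V_{S_{i+1}}(q)\cap S_i|$ by $8(1+\kappa)$ for every $q$.  Apply Lemma~\ref{lem:charge} with $c=8(1+\kappa)$.
\end{proof}

Theorem~\ref{thm:sparse} also covers shortest-path balls in graphs that exclude a fixed minor, for which \eqref{eq:sparse} is verified in~\cite[Section~4.1]{zcz}.

\section{Online hitting set for planar disks}\label{sec:disks}

For disks, the ranges are the nonempty sets $D\cap P$ with $D$ a closed disk.  It remains to recall that their Delaunay graphs are planar.  The argument is standard, also appears in~\cite{zcz}, and needs no general-position assumption.

\begin{proof}[Proof of Theorem~\ref{thm:disk}]
Every closed disk has the form $\{x:\|x\|^2\le f(x)\}$ with $f$ affine.  Let $Z\subseteq P$, and draw the edges of $G(Z)$ as segments.  An edge stays inside a disk whose trace it is, so it passes through no third point of $Z$.  In particular, adjacent edges do not overlap.  Now let $e$ and $e'$ be edges with no common endpoint, and let $f$ and $f'$ describe their disks.  Both endpoints~$x$ of $e$ satisfy $f'(x)<\|x\|^2\le f(x)$, so $f'<f$ on all of $e$.  Symmetrically, $f<f'$ on all of $e'$, so the segments are disjoint.

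Thus $G(Z)$ is planar, and \eqref{eq:sparse} holds with $\kappa=3$.  By Theorem~\ref{thm:sparse}, the expected cost is at most $32k\lceil\log_2(n/k)\rceil+2k$.
\end{proof}

\appendix

\section{Sampling the levels in polynomial time}\label{app:efficient}

The matrix in Lemma~\ref{lem:halve} has exponentially many rows.  The usual multiplicative-weights method for zero-sum games~\cite{freund} avoids writing it down.  As in~\cite{zcz}, each round tests a single random point against all candidates.  An \emph{edge test} asks whether a given pair is an edge of a given graph $G(Z)$.

\begin{proposition}\label{prop:efficient}
Assume \eqref{eq:sparse} and $n\ge 2$.  A system of levels that satisfies the hypothesis of Lemma~\ref{lem:charge} with $c=14(1+\kappa)$ can be sampled with $O(n^2\log n)$ edge tests and expected polynomial additional time.
\end{proposition}
\begin{proof}
Given a nonempty level~$S$, put $s=|S|$ and $r=s\lceil\log_2 n\rceil$, and give every candidate weight~$1$.  In round $j=1,\ldots,r$, draw $T_j$ and $p_j$ as the set~$T$ and the point~$p$ of Lemma~\ref{lem:sample}, with $t=s/2$, with $\mu$ proportional to the current weights, and with $\nu$ uniform on $S$.  Then double the weight of every $q\ne p_j$ that sees $p_j$ past $T_j$.  The next level is $T_J$, where $J$ is an independent uniform index in $\{1,\ldots,r\}$.

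Write $\gamma=8(1+\kappa)$.  By Lemma~\ref{lem:sample}, each round multiplies the total weight by at most $1+\gamma/s$ in expectation, conditional on the earlier rounds.  The final total weight~$W$ therefore satisfies $\E[W]\le ne^{\gamma r/s}$.  If the weight of $q$ is doubled $d_q$ times, then $2^{d_q}\le W$, and Jensen's inequality gives $\E[d_q]\le\log_2 n+(\gamma r/s)\log_2 e$.  Conditional on $T_j$, round~$j$ doubles the weight of $q$ with probability at least $(|V_{T_j}(q)\cap S|-1)/s$.  Hence
\[
  \E\bigl[|V_{T_J}(q)\cap S|\bigr]\le 1+\frac sr\,\E[d_q]\le 2+\gamma\log_2 e\le 14(1+\kappa).
\]

Distinct points $p,q$ see each other past $T$ exactly when neither is in $T$ and $pq$ is an edge of $G(T\cup\{p,q\})$.  A round thus needs fewer than $n$ edge tests, and all levels together have at most $2n\lceil\log_2 n\rceil$ rounds.  The weights are integers with $O(n\log n)$ bits, so rejection sampling performs every draw exactly in expected polynomial time.
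\end{proof}

For disks, an edge test is a system of linear inequalities in the three coefficients of the function~$f$ from Section~\ref{sec:disks}.  All tests in a round share $p_j$ and $T_j$, so one can also use the batched test of~\cite[Section~3.1]{zcz}.  It handles such a round with $O(n)$ geometric operations after a one-time sort that takes $O(n^2\log n)$, giving $O(n^2\log n)$ geometric operations overall.

To serve requests, store each nonempty level in a Voronoi diagram with a point-location structure~\cite{fortune,kirkpatrick}.  One nearest-neighbor query from the center of a disk decides in $O(\log n)$ time whether the disk meets a level, and returns a point of the intersection if it does.  Run a binary search over the $O(\log n)$ levels, maintaining a lower index whose level meets the disk and an upper index whose level misses it.  When the two indices are consecutive, the level rule applies.  The total time is $O(\log n\log\log n)$.

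\section{Deterministic levels}\label{app:deterministic}

We replace the random set of Lemma~\ref{lem:halve} by a net for its inclusion probabilities.  For disks, nets of linear size are classical~\cite{msw,pyrga}.  We derive the weighted form that we need from Lemma~\ref{lem:sample}.  For weights $x\colon P\to[0,\infty)$, write $x(A)=\sum_{p\in A}x(p)$, and call a range~$R$ \emph{heavy} if $x(R)\ge 1/2$.

\begin{lemma}\label{lem:net}
Under \eqref{eq:sparse}, some set $N\subseteq P$ with $|N|\le 32(1+\kappa)x(P)$ meets every heavy range.
\end{lemma}
\begin{proof}
We use induction on the number of points of positive weight.  If $W=x(P)$ is zero, take $N=\varnothing$.  Otherwise, apply Lemma~\ref{lem:sample} with $\mu=\nu=x/W$ and $t=16(1+\kappa)W$.  Some outcome~$T$ has $|T|\le t$ and
\[
  \sum_{q\in P}x(q)\,x(V_T(q))\le W^2\cdot\frac{4(1+\kappa)}{t}=\frac W4.
\]
Hence the set $B=\{q\in P:x(V_T(q))\ge 1/2\}$ has weight at most $W/2$.  A heavy range that misses $T$ is contained in $B$, because each of its points sees the whole range.  It therefore stays heavy when we set all weights outside $B$ to zero.  By induction, at most $32(1+\kappa)W/2=t$ points meet all such ranges.  Together with $T$ they form $N$.
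\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deterministic}]
Given a nonempty level~$S$, let $T$ be the random set of Lemma~\ref{lem:halve} for $t=|S|/(64(1+\kappa))$.  Put $x(p)=\Pr[p\in T]$, so that $x(P)\le t$.  Take the set~$N$ of Lemma~\ref{lem:net} as the next level; it has at most $|S|/2$ points.

Suppose that $q$ sees $p$ past $N$ through a range~$R$.  Then $R$ is not heavy, so $T$ meets $R$ with probability at most $x(R)<1/2$.  Thus $q$ sees $p$ past $T$ with probability more than $1/2$.  Summing over $p\in V_N(q)\cap S$ gives
\[
  |V_N(q)\cap S|\le 2\,\E\bigl[|V_T(q)\cap S|\bigr]\le 512(1+\kappa)^2\qquad\text{for every }q\in P.
\]
A set~$N$ with these two properties can be found by exhaustive search.  Repeating the step yields a fixed system of levels, to which Lemma~\ref{lem:charge} applies with $c=512(1+\kappa)^2$.  For disks, take $\kappa=3$.
\end{proof}

\end{document}
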